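# The optimal three-sphere exponent for Maxwell's equations and the cloaking region of a typical doubly complementary medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smallness propagates for time-harmonic electromagnetic fields in three dimensions, and deduce which objects a negative-index shell hides. The results hold for almost every smooth medium $(\varepsilon,\mu)$ of small birefringence, for example after an arbitrarily small random smooth perturbation of vacuum. They are governed by one nonlinear operator $\mathcal Q$, the sum of the 3-Laplacians attached to $\varepsilon$ and $\mu$. The optimal exponent in the three-sphere inequality with partial data is the $\mathcal Q$-harmonic measure of the data set. In a doubly complementary medium of any shape, the cloaking region is bounded by the level set $1/2$ of such a measure. An absorbing body of any size and shape is either completely cloaked or completely visible, apart from a borderline case. The proofs rest on a Carleman estimate, with subexponential loss, that holds for every $\mathcal Q$-subharmonic weight and requires no pseudoconvexity.

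## 1. Introduction

A negative-index shell can hide things that lie outside it. Milton and Nicorovici [17] found that a cylindrical shell $r_1<|x|<r_2$ cloaks polarizable dipoles in the region $r_2<|x|<\sqrt{r_2r_3}$, where $r_3=r_2^2/r_1$, as its loss $\delta$ tends to zero. The mechanism, anomalous localized resonance, has been analysed in depth for prescribed sources [2, 10].

Much less is known for bodies of fixed size; see the review [16]. Bruno and Lintner [5] observed only partial cloaking numerically. Bouchitté and Schweizer [4] treated bodies that shrink with $\delta$. Nguyen proved that small fixed objects near the shell are cloaked [18]. In [20] he extended this to Maxwell's equations, to general doubly complementary media, and to thin tubes along curves on the shell.

The argument of [20] needs a three-sphere inequality with partial data whose exponent exceeds $1/2$. It obtains such exponents very close to the data. This leaves two questions. What is the exponent in a given geometry? Which objects does a given device cloak? We answer them for typical media in terms of the operator

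$$
\mathcal Q\psi=\operatorname{div}\mathcal A(x,\nabla\psi),\qquad 
\mathcal A(x,p)=\sum_{M\in\{\varepsilon,\mu\}}\Big(\frac{p\cdot Mp}{\det M}\Big)^{1/2}Mp. \tag{1.1}
$$

For isotropic media, $\mathcal Q\psi=2\operatorname{div}(|\nabla\psi|\nabla\psi)$.

Here is what this gives for cloaking (Theorems 5.1 and 5.2). Let $\Omega_2\setminus\Omega_1$ be the shell and $S=\Omega_3\setminus\overline\Omega_2$ its mirror image. Solve $\mathcal Q\alpha=0$ in $S$ with $\alpha=1$ on $\partial\Omega_2$ and $\alpha=0$ on $\partial\Omega_3$. Small objects of fixed size are cloaked where $\alpha>1/2$ and visible where $\alpha<1/2$. For concentric balls and isotropic coefficients, the dividing surface is the classical sphere $|x|=\sqrt{r_2r_3}$.

For an absorbing body $D$ of any size, solve $\mathcal Qh=0$ in $S\setminus\overline D$ with boundary values $1,0,-1$ on $\partial\Omega_2,\partial D,\partial\Omega_3$. If the outward normal derivative of $h$ is positive on all of $\partial D$, the body disappears as $\delta\to0$. If it is negative somewhere, the body scatters in the limit exactly as if the device were absent.

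The results concern almost every medium of small birefringence. They therefore do not contain those of [20], which hold for every $C^2$ medium. The restriction to almost every medium cannot be dropped from the formula for the exponent (Section 6).

The proof has a probabilistic half and a deterministic half. Crofton's formula shows that the weighted graph of the Maxwell operator rarely moves fast when $\varepsilon$ varies. This yields a maximum principle for products of solutions. A local index formula then identifies $\mathcal Q$.

Several ideas are borrowed. Regularizing non-self-adjoint operators by small random perturbations is due to Hager and Sjöstrand; see [21] and its references. Convex regularized determinants of exponentially conjugated operators appear in the physics literature [22]. Differentiating convex determinant asymptotics to identify a measure is used in [3]. Appendix A adapts the doubling-index method of Logunov and Malinnikova [14, 15]. The reflections and the removal of the localized singularity in Section 5 are Nguyen's [19, 20].

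**Outline.** Section 2 states the three-sphere inequality and the Carleman estimate. The latter is proved in Section 3 and the former in Section 4. Section 5 treats cloaking, and Section 6 discusses the hypotheses. Two technical lemmas are proved in the appendices.

## 2. Sharp three-sphere inequalities with partial data

Hadamard's three-circle theorem is a case of the two-constants theorem. If $f$ is holomorphic, $|f|\le1$, and $|f|\le t$ on part of the boundary, then $|f|\le t^{\alpha}$, where $\alpha$ is the harmonic measure of that part. The reason is that $\log|f|$ is subharmonic. No direct analogue of this subharmonicity was available in higher dimensions, as noted in [14]. Hölder estimates with some exponent are classical [1, 11], and the optimal exponent is known for harmonic functions on concentric balls [6].

We work on $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$, in which any bounded region fits after a dilation. Fix $\omega>0$. For $u=(u_1,u_2)=(E,iH)$, set

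$$
\mathcal Cu=(\nabla\times u_2,\nabla\times u_1),\qquad a=\operatorname{diag}(\varepsilon,\mu),\qquad \mathcal M=\mathcal C-\omega a .
$$

Maxwell's equations read $\mathcal Mu=(iJ,0)$. Fields belong locally to $H(\operatorname{curl})^2$, and $\|u\|_A$ denotes the $L^2(A)$ norm.

The matrices $\varepsilon,\mu$ are smooth, real, symmetric and positive. We call the pair *weakly birefringent* if the ratio of the extreme eigenvalues of $\mu^{-1}\varepsilon$ is everywhere at most $1+\kappa_0$. Here $\kappa_0>0$ is an absolute constant fixed in Appendix A. The ratio equals $1$ for isotropic media and whenever $\varepsilon=\mu$.

Fix a pair $(\varepsilon_0,\mu)$ and a basis $I_1=I,I_2,\dots,I_6$ of the real symmetric matrices. Put $e_k(x)=\cos(k\cdot x)+\sin(k\cdot x)$ and

$$
\varepsilon=\varepsilon_0+\sum_{k\in\mathbb Z^3}\sum_{l=1}^6\sigma_kX_{k,l}\,e_kI_l,\qquad \sigma_k=\sigma e^{-\log^2(2+|k|)}, \tag{2.1}
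$$

with $X_{k,l}$ independent and uniform on $[-1,1]$. The perturbation is $O(\sigma)$ in every $C^m$. We assume that $\sigma>0$ is such that all realizations are uniformly positive and weakly birefringent.

All our theorems hold on a single event of probability one, given by Lemma 3.4. We call its elements **typical** media. The event does not depend on the domains, weights or objects considered.

The words *harmonic*, *subharmonic* and *superharmonic* refer from now on to $\mathcal Q$, in the sense of [8] with $p=3$. A continuous function is subharmonic exactly when it lies in $W^{1,3}_{\rm loc}$ and $\mathcal Q\psi\ge0$. We use the following facts from [8, Chapters 6–9]:

- The comparison principle, the strong maximum principle and Harnack's convergence theorem hold.
- Points are removable for bounded subharmonic functions.
- In smooth domains, Perron solutions attain bounded boundary data at points of continuity.

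Let $\Omega\Subset(-\pi,\pi)^3$ be a smooth domain. Suppose that a finite, possibly empty, union $\Gamma$ of disjoint smooth closed curves splits $\partial\Omega$ into nonempty open sets $\Sigma,\Sigma'$ with common boundary $\Gamma$. Let $\alpha_\Sigma:\Omega\to[0,1]$ be the harmonic function tending to $1$ on $\Sigma$ and to $0$ on $\Sigma'$. It is unique by Lemma 4.2.

Let $[u]_\Sigma$ be the infimum of the $H(\operatorname{curl},\Omega)^2$ norms of fields with the same tangential traces as $u$ on $\Sigma$. This is the $H^{-1/2}(\operatorname{div},\Sigma)$ norm of $(E\times\nu,H\times\nu)$, defined by restriction.

**Theorem 2.1.** *Let the medium be typical and let $D\Subset\Omega$ be open and nonempty. Set*

$$
\mathfrak m(t)=\sup\{\|u\|_D:\ \mathcal Mu=0\text{ in }\Omega,\ \|u\|_\Omega\le1,\ [u]_\Sigma\le t\}.
$$

*Then*

$$
\lim_{t\to0}\frac{\log\mathfrak m(t)}{\log t}=\inf_D\alpha_\Sigma .
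$$

*In particular, the inequality $\|u\|_D\le C[u]_\Sigma^{\alpha}\|u\|_\Omega^{1-\alpha}$ holds for all solutions if $0<\alpha<\inf_D\alpha_\Sigma$, and fails if $\alpha>\inf_D\alpha_\Sigma$.*

The main tool is the following estimate.

**Theorem 2.2.** *Let the medium be typical. Let $\psi$ be continuous and subharmonic near a compact set $K\subset\mathbb T$. For every $\eta>0$ there is $C$ such that*

$$
\|e^{\tau\psi}u\|_K\le Ce^{\eta\tau}\|e^{\tau\psi}\mathcal Mu\|_K
$$

*for all $\tau\ge1$ and all fields $u$ supported in $K$.*

Hörmander's condition [9, Chapter VIII] asks for positivity of

$$
\operatorname{Hess}\psi(\nabla\psi,\nabla\psi)+\operatorname{Hess}\psi(\xi,\xi)\qquad(\xi\perp\nabla\psi,\ |\xi|=|\nabla\psi|) \tag{2.2}
$$

for every such $\xi$, in each of the metrics $\varepsilon^{-1}$ and $\mu^{-1}$. Theorem 2.2 needs only the sign of one average over $\xi$ and over the two metrics. It implies that limits of $\tau^{-1}\log|u|$ are subharmonic (Lemma 4.1), as they are for holomorphic functions.

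## 3. Carleman estimates with subharmonic weights

### 3.1. Preliminaries

We write $\|u\|_{(\phi)}=\|e^{-\tau\phi}u\|_{\mathbb T}$. The notation $X\lesssim Y$ means $X\le e^{o(\tau)}Y$ as $\tau\to\infty$, uniformly in the fields involved. Since $\mathcal M$ is real, it suffices to prove norm estimates for real fields. Solutions of $\mathcal Mu=0$ also satisfy $\operatorname{div}(au)=0$, so they obey interior elliptic estimates.

**Lemma 3.1.** *Let the medium be weakly birefringent and let $\mathcal M$ be invertible on $L^2(\mathbb T)$. There are $r_0,C>0$, $\Lambda>1$ and $\theta\in(0,1)$ such that*

$$
\|u\|_{B_r(x)}\le Cr^{-1}\big(\|u_1\|_F+\|\mathcal Mu\|_{B_{\Lambda r}(x)}\big)^\theta\|u\|_{B_{\Lambda r}(x)}^{1-\theta}
$$

*whenever $r\le r_0$, $F\subset B_r(x)$ and $|F|\ge|B_r|/4$.*

The proof is in Appendix A. It is the only place where weak birefringence is used.

For a sequence of fields $u_j$ and numbers $\tau_j\to\infty$, define the *exponent*

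$$
\operatorname{ex}[u](x)=\lim_{r\to0}\limsup_{j\to\infty}\tau_j^{-1}\log\|u_j\|_{B_r(x)}.
$$

It is upper semicontinuous. For $K$ compact and $\phi$ continuous, a finite covering gives

$$
\limsup_j\tau_j^{-1}\log\|e^{-\tau_j\phi}u_j\|_K\le\max_K(\operatorname{ex}[u]-\phi). \tag{3.1}
$$

**Lemma 3.2.** *In the setting of Lemma 3.1, suppose that $\operatorname{ex}[u](x)<\infty$ and $\operatorname{ex}[\mathcal Mu](x)\le c$. If $\{\operatorname{ex}[u]\le c\}$ has lower density at least $1/2$ at $x$, then $\operatorname{ex}[u](x)\le c$.*

*Proof.* Apply Lemma 3.1 with $F$ a compact subset of $\{\operatorname{ex}[u]\le c\}$, use (3.1), and let $r\to0$. This gives $\operatorname{ex}[u](x)\le\theta c+(1-\theta)\operatorname{ex}[u](x)$. ∎

The next lemma is proved in Appendix B.

**Lemma 3.3.** *Let $\psi$ be continuous and subharmonic near the closure of a smooth open set $O\subsetneq\mathbb T$, and let $\eta>0$. There are $c>0$ and $\Psi_i\in C^\infty(O)$ such that $|\Psi_i-\psi|\le2\eta$ and $(c-\mathcal Q\Psi_i)_+\to0$ in $L^1_{\rm loc}(O)$.*

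### 3.2. A heuristic picture

This paragraph is not used in the proofs. Consider an isotropic waveguide with slowly varying cross-sectional area $A(z)$. By Weyl's law it has about $A(z)k^2/(2\pi)$ evanescent modes with decay rate below $k$. In a symmetric medium, the rates of different modes can cross as $z$ varies. A non-analytic perturbation should couple the modes and prevent crossings, so that each mode keeps its rank. A field of size $e^{\tau\psi(z)}$ then has $A|\psi'|^2$ constant. This is the equation $\mathcal Q\psi=0$ in a thin tube.

### 3.3. Products of solutions

For weights $\phi\le\psi$ on $\mathbb T$, put

$$
N(u)=\|u\|_{(\psi)}+\|\mathcal Mu\|_{(\phi)},\qquad N^*(v)=\|v\|_{(-\phi)}+\|\mathcal Mv\|_{(-\psi)}.
$$

**Lemma 3.4.** *Almost surely, $\mathcal M$ is invertible and the following holds. For all trigonometric polynomials $\phi\le\psi$ with rational coefficients there is $C$ such that*

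$$
\Big|\int_{\mathbb T}e_k\,I_lu_1\cdot v_1\Big|\le\tau^C\sigma_k^{-1}(1+|k|)^4N(u)N^*(v) \tag{3.2}
$$

*for all $k,l$, all integers $\tau\ge2$, and all real fields $u,v$.*

*Proof.* By the Fredholm alternative, $\mathcal M$ is invertible if it is injective. After replacing $\varepsilon$ by $\varepsilon+sI$, injectivity fails only when $\omega^2s$ is an eigenvalue of the self-adjoint operator $\nabla\times\mu^{-1}\nabla\times{}-\omega^2\varepsilon$. This excludes countably many values of $X_{0,1}$.

Fix $\phi,\psi,k,l,\tau$ and an integer $K$. Put $b=\omega\operatorname{diag}(e_kI_l,0)$. Let $\Theta$ be the best constant in $|\int bu\cdot v|\le\Theta N(u)N^*(v)$.

Start from a realization with $\|\mathcal M^{-1}\|\le K$, and let $\Theta(s)$ be the constant for $\mathcal M-sb$. We claim that

$$
\int_{|s|\le c/\tau}\Theta(s)\,ds\le\tau^C, \tag{3.3}
$$

with $c,C$ independent of $k,l,\tau$ and of the realization.

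Let $T(s)=e^{-\tau\psi}(\mathcal M-sb)^{-1}e^{\tau\phi}$. Substituting $f=e^{-\tau\phi}(\mathcal M-sb)u$ and $g=e^{\tau\psi}(\mathcal M-sb)v$ gives

$$
\Theta(s)=\sup_{f,g}\frac{|\langle T'(s)f,g\rangle|}{(\|f\|+\|Tf\|)(\|g\|+\|T^*g\|)}. \tag{3.4}
$$

Set $R=e^{-\tau\phi}\mathcal M^{-1}e^{\tau\phi}$ and $w=Rf$. The Helmholtz decomposition and the identity $\operatorname{div}\mathcal M=-\omega\operatorname{div}a$ give

$$
\|w\|\le C\big(\|\mathcal Cw\|_{H^{-1}}+\|\operatorname{div}(aw)\|_{H^{-1}}+\|w\|_{H^{-1}}\big)\le C\tau(\|f\|+\|w\|_{H^{-1}}).
$$

The last term can be absorbed if $w$ has no Fourier modes below a large multiple of $\tau$. Hence $R=R_0+R_1$ with $\operatorname{rank}R_0\le C\tau^3$ and $\|R_1\|\le C\tau$.

Now expand $T(s)=e^{\tau(\phi-\psi)}\sum_ms^mR(bR)^m$ for $|s|\le c/\tau$. The $m$-th term has norm at most $Ke^{C\tau}(K\|b\||s|)^m$. The terms with $m>C'\tau$ therefore have a sum that is bounded in $C^1$ with respect to $s$. In the other terms, replacing every $R$ by $R_1$ produces a sum of $C^1$ norm $O(\tau^2)$. This replacement changes the $m$-th coefficient by rank at most $C(m+1)\tau^3$.

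Thus $T=\Pi+O(\tau^2)$ in $C^1$, where $\Pi(s)$ is a polynomial of degree $d\le C\tau$. It acts in a fixed subspace of dimension $n\le C\tau^5$ and vanishes on the orthogonal complement. Consequently $\Theta\le\tau^C(1+\Theta_\Pi)$, where $\Theta_\Pi$ is defined by (3.4) with $\Pi$ in place of $T$.

Let $(f_i)$ be an orthonormal basis of this subspace, and put $z(s)=\bigwedge_{i\le n}(f_i,\Pi(s)f_i)$. This is a nonvanishing polynomial of degree at most $nd$. The curve $z/|z|$ meets almost every great hypersphere for at most $nd$ values of $s$. By Crofton's formula its length is at most $\pi nd$.

The speed of this curve is the Hilbert–Schmidt norm of the map sending $(f,\Pi f)$ to the component of $(0,\Pi'f)$ normal to the graph. The normal space consists of the vectors $(-\Pi^*g,g)$, so the speed is at least $\Theta_\Pi$. This proves (3.3).

Fix all variables except $X_{k,l}$. The values of $\sigma_kX_{k,l}$ for which $\|\mathcal M^{-1}\|\le K$ are covered by $O(\tau)$ intervals as in (3.3). Therefore

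$$
\mathbb E\big[\Theta\,1_{\|\mathcal M^{-1}\|\le K}\big]\le\tau^C/\sigma_k.
$$

Multiply by $\sigma_k(1+|k|)^{-4}\tau^{-C-2}$ and sum over $k,l,\tau$. The resulting random series is almost surely finite. There are countably many triples $(\phi,\psi,K)$, so the lemma follows. ∎

From now on the medium is typical, and no more probability is used.

**Proposition 3.5.** *Let $\phi\le\psi$ be continuous and let $\eta>0$. There is $r>0$ such that, for large $\tau$, all $x$ and all $u,v$,*

$$
\|u\|_{B_r(x)}\|v\|_{B_r(x)}\le e^{\eta\tau}N(u)N^*(v).
$$

*Proof.* By uniform approximation we may take $\phi,\psi,\tau$ as in Lemma 3.4. Let $u,v$ be real with $N(u)=N^*(v)=1$. Write $Y(r)=\sup_x\|u\|_{B_r(x)}\|v\|_{B_r(x)}$, so that $Y\le e^{C\tau}$. On any ball $B$ of radius $\rho$,

$$
\|u\|_B\|\mathcal Mv\|_B+\|\mathcal Mu\|_B\|v\|_B+\|\mathcal Mu\|_B\|\mathcal Mv\|_B\le3e^{C\rho\tau}. \tag{3.5}
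$$

Put $G=u_1\otimes v_1+v_1\otimes u_1$ and $m_\rho=\|G\|_{L^1}+3e^{C\rho\tau}$. Note that $|G|\ge|u_1||v_1|$. We claim that

$$
Y(r)\le Cr^{-1}m_\rho^{\theta/2}\,Y(\Lambda r)^{1-\theta/2}\qquad(\Lambda r\le\rho\le r_0). \tag{3.6}
$$

To see this, divide $u,v$ by their norms on $B_{\Lambda r}(x)$, and let $m$ be $m_\rho$ divided by the product of these norms. We may assume $m\le1$. On a set $F$ filling half of $B_r(x)$ we have, say, $|u_1|\le|v_1|$. Then $\|u_1\|_F^2\le m$ and $\|\mathcal Mu\|_{B_{\Lambda r}(x)}\le m$. Lemma 3.1 gives (3.6).

First take $\rho=1/\tau$, and iterate (3.6) $C\log\tau$ times. We obtain $r\in[\tau^{-C},1/(3\tau)]$ with $Y(3r)\le\tau^C(1+\|G\|_{L^1})$.

On each ball $B$ of radius $3r$, subtract $\mathcal M^{-1}(1_B\mathcal Mu)$ from $u$, and do the same for $v$. The new fields are solutions in $B$. By (3.5), $G$ changes by $O(1)$ in $L^1(B)$. Interior gradient estimates and a covering of $\mathbb T$ now give

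$$
\|G(\cdot+y)-G\|_{L^1}\le\tau^C\big(1+|y|\,\|G\|_{L^1}\big)
$$

for $|y|\le r$. The same bound is trivial for $|y|>r$.

Convolve $G$ with an approximate identity whose spectrum lies in $|k|\le\tau^{C+1}$. The error in $L^1$ is at most $C'\tau^C+\frac12\|G\|_{L^1}$. By (3.2), the convolution itself has norm at most $e^{C'\log^2\tau}$. Hence $\|G\|_{L^1}\lesssim1$.

Finally take $\rho$ small and fixed, so that $m_\rho\le4e^{C\rho\tau}$ for large $\tau$. A fixed large number of iterations of (3.6) completes the proof. ∎

**Lemma 3.6.** *Let $\phi\le\psi$ be continuous. Every sequence $\tau\to\infty$ has a subsequence for which there is a continuous $\phi'$ with $\phi\le\phi'\le\psi$ and*

$$
\|u\|_{(\phi')}\lesssim N(u),\qquad\|v\|_{(-\phi')}\lesssim N^*(v). \tag{3.7}
$$

*Proof.* Choose the subsequence so that $\tau^{-1}\log\sup_{N(u)\le1}\|u\|_B$ converges for every ball $B$ in a countable base. Let $\Phi(x)$ be the infimum of these limits over $B\ni x$. Define $\Phi^*$ in the same way from $N^*$.

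Both functions are upper semicontinuous. Testing with bump functions gives $\Phi\ge\phi$ and $\Phi^*\ge-\psi$. Proposition 3.5 gives $\Phi\le-\Phi^*$. By Hahn's insertion theorem, there is a continuous $\phi'$ with $\Phi\le\phi'\le-\Phi^*$. Finite coverings yield (3.7). ∎

### 3.4. The main step: counting singular values

For a bounded operator $X$, let $s_1(X)\ge s_2(X)\ge\cdots$ be its singular values, defined by min–max. Put

$$
S_n(X)=\sum_{j\le n}\log^+s_j(X)=\max_{0\le m\le n}\log\|{\textstyle\bigwedge^m}X\|.
$$

The two formulas imply the following properties.

- **(S1)** If $s_j(X)\le T(1+s_j(Y))$ for all $j$, with $T\ge1$, then $S_n(X)\le S_n(Y)+n\log(2T)$.
- **(S2)** $S_n(XY)\le S_n(X)+S_n(Y)$.
- **(S3)** If $X$ is block triangular with diagonal blocks $X_1,X_2$, then $S_{2n}(X)\ge S_n(X_1)+S_n(X_2)$.

We write $X_\Psi=e^{-\tau\Psi}Xe^{\tau\Psi}$.

**Lemma 3.7.** *Let $\Psi$ be a smooth Morse function on $\mathbb T$. There is $C_\Psi$ such that, with $n=\lceil C_\Psi\tau^2\rceil$,*

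$$
\lim_{\tau\to\infty}\frac{S_n(\mathcal M^{-1}_{\Psi-t\beta})-S_n(\mathcal M^{-1}_\Psi)}{\tau^3}=\frac1{4\pi}\int_0^t\!\!\int_{\mathbb T}\beta\,\mathcal Q(\Psi-t'\beta)\,dx\,dt' \tag{3.8}
$$

*for every real $\beta\in C^\infty(\mathbb T)$ and all sufficiently small $|t|$.*

*Proof.* **Step 1: two elliptic operators.** Let $a'=\operatorname{diag}(\mu,\varepsilon)$. For a pair of scalar functions $\varphi$, define

$$
P\varphi=\varphi-\operatorname{div}(a'\nabla\varphi),\qquad \mathcal D(u,\varphi)=\big(\mathcal Mu+a'\nabla\varphi,\ \varphi-\omega\operatorname{div}(au)\big).
$$

Both operators are invertible, because $\mathcal D(u,\varphi)=(f,g)$ is equivalent to

$$
\varphi=P^{-1}(g-\operatorname{div}f),\qquad u=\mathcal M^{-1}(f-a'\nabla\varphi). \tag{3.9}
$$

Up to permutations and constant factors, the principal symbol of $\mathcal D$ consists of the two blocks

$$
(E,\varphi)\mapsto(f,g)=(\zeta\times E+\varphi M\zeta,\ \zeta\cdot ME),\qquad M=\varepsilon,\mu .
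$$

With $p_M=\zeta\cdot M\zeta$, the inverse of a block is $E=(g\zeta-M\zeta\times f)/p_M$, $\varphi=\zeta\cdot f/p_M$. The determinant of the block has degree four and divides a power of the irreducible polynomial $p_M$. It is therefore a multiple of $p_M^2$.

So $\mathcal D$ and $P$ are elliptic. Their symbols have determinant $c(x)(p_\varepsilon p_\mu)^k$, with $k=2$ and $k=1$ respectively. For bounded $\zeta\in\mathbb C^3$, the inverses of these symbols are $O(1/\min_M|p_M|)$.

Steps 2 and 3 prove (3.8) for $\mathcal P\in\{\mathcal D,P\}$ in place of $\mathcal M$, with the right side multiplied by $k$. Let $m$ be the order of $\mathcal P$, and put $h=1/\tau$ and $A=h^m\mathcal P_\Psi$. The semiclassical principal symbol $\mathsf a(x,\xi)$ of $A$ is that of $\mathcal P$ at $\zeta=\xi-i\nabla\Psi$. Let $0<\rho_1\le\rho_2\le\cdots$ be the singular values of $A$.

**Step 2: few singular values are small.** We show that

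$$
\#\{j:\rho_j\le\lambda\}\le C\lambda^2h^{-3}\qquad(h^{1/2}\le\lambda\le1), \tag{3.10}
$$

uniformly for weights in a $C^2$ neighbourhood of $\Psi$.

In orthonormal coordinates for $M$, we have $p_M=|\xi|^2-|\nabla\Psi|^2-2i\xi\cdot\nabla\Psi$. If $|p_M|\le C\lambda$, the component of $\xi$ along $\nabla\Psi$ is $O(\lambda/(|\nabla\Psi|+\lambda^{1/2}))$. The other two components lie in an annulus or disc of area $O(\lambda)$. For fixed $C'$, the set $Z(x)$ of $\xi$ at which $\mathsf a(x,\xi)$ has a singular value at most $C'\lambda$ therefore satisfies

$$
|Z(x)|\le\frac{C\lambda^2}{|\nabla\Psi(x)|+\lambda^{1/2}}. \tag{3.11}
$$

Take a partition $\sum\vartheta_i^2=1$ at scale $h^{1/2}$, with centres $x_i$. Let $w$ lie in the spectral subspace $A^*A\le\lambda^2$. Ellipticity for large $\xi$ bounds its semiclassical $H^m$ norm by $C\|w\|$. Freezing coefficients costs $O(h^{1/2})$, so

$$
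\sum_i\|\mathsf a(x_i,hD)(\vartheta_iw)\|^2\le C\lambda^2\|w\|^2 .
$$

For large $C'$ it follows that $\sum_i\|1_{Z(x_i)}(hD)\vartheta_iw\|^2\ge\frac12\|w\|^2$. Sum over an orthonormal basis of the spectral subspace and compute Hilbert–Schmidt norms. The dimension of the subspace is then at most

$$
2(2\pi h)^{-3}\sum_i\|\vartheta_i\|^2|Z(x_i)|\le C\lambda^2h^{-3}\int_{\mathbb T}|\nabla\Psi|^{-1}.
$$

The integral is bounded in a $C^2$ neighbourhood of a Morse function, which proves (3.10). Choose $C_\Psi$ so that $\rho_j>h^{1/2}$ for $j>n$ throughout this neighbourhood, for both operators. In particular $S_{2n}(\mathcal P_\Psi^{-1})=S_n(\mathcal P_\Psi^{-1})$.

**Step 3: the local index.** We now use the weight $\Psi-t\beta$. Let $\chi$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For fixed $\lambda\in(0,1)$, set $\chi_\lambda(y)=\chi(y/\lambda^2)$ and

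$$
\Xi(t)=\sum_j\int_{\rho_j}^\infty\chi_\lambda(r^2)\,\frac{dr}r .
$$

Each nonzero term equals $\log(\lambda/\rho_j)+O(1)$. By (3.10),

$$
\Xi(t)=S_n(\mathcal P^{-1}_{\Psi-t\beta})+O(\lambda^2\tau^3+\tau^2\log\tau). \tag{3.12}
$$

We have $\partial_tA=\tau[\beta,A]$. If $e_j,f_j$ are unit vectors with $Ae_j=\rho_jf_j$ and $A^*f_j=\rho_je_j$, analytic perturbation theory gives $\partial_t\log\rho_j=\tau\int\beta(|f_j|^2-|e_j|^2)$. Hence

$$
\Xi'(t)=\tau\operatorname{Tr}\beta\big(\chi_\lambda(A^*A)-\chi_\lambda(AA^*)\big)=\tau\operatorname{Tr}\beta[A,B],
$$

where $B=(1-\chi_\lambda(A^*A))A^{-1}$.

Let $\chi_0\ge0$ be a smooth function with $\chi_0(0)>0$, compactly supported where $\chi_\lambda=1$. Then

$$
B=(1-\chi_\lambda(A^*A))\big(A^*A+\chi_0(A^*A)\big)^{-1}A^* .
$$

By the functional calculus [7, Chapter 8], $B$ is a semiclassical pseudodifferential operator with principal symbol $\mathsf b=(1-\chi_\lambda(\mathsf a^*\mathsf a))\mathsf a^{-1}$. Moreover, $[A,B]$ is smoothing, and the terms of its symbol expansion have compact support. Matrix commutators have zero trace, so the composition and trace formulas give, uniformly in $t$,

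$$
\tau^{-3}\Xi'(t)\to(2\pi)^{-3}\iint\beta\,J_\lambda[\mathsf a]\,dx\,d\xi,\qquad iJ_\lambda[\mathsf a]=\operatorname{div}_x\operatorname{tr}(\mathsf b\,\partial_\xi\mathsf a)-\operatorname{div}_\xi\operatorname{tr}(\mathsf b\,\partial_x\mathsf a).
$$

The functions $J_\lambda[\mathsf a]$ are supported in a fixed compact set. By (3.11), $\|\mathsf a^{-1}\|$ is locally integrable, uniformly in $t$. Thus $\operatorname{tr}(\mathsf b\,d\mathsf a)\to d(\det\mathsf a)/\det\mathsf a$ in $L^1_{\rm loc}$ as $\lambda\to0$. The distributional limit $J_0[\mathsf a]$ is therefore additive over the factors of $\det\mathsf a$, and nonvanishing factors contribute nothing. So $J_0[\mathsf a]=k(J_0[p_\varepsilon]+J_0[p_\mu])$.

For a scalar symbol $p=p_M$, direct calculation gives

$$
J_\lambda[p]=2\chi_\lambda'(|p|^2)\{\operatorname{Re}p,\operatorname{Im}p\}.
$$

We compute its limit in the metric $M^{-1}$, writing $\Psi$ for the current weight. The bracket is $-4$ times the expression (2.2) for $\Psi$, and $\chi_\lambda'(|p|^2)\to-\pi\delta_0(p)$. Where $\nabla\Psi\ne0$, the set $\{\xi:p=0\}$ is a circle of radius $|\nabla\Psi|$, on which $\xi\mapsto p$ has Jacobian $4|\nabla\Psi|^2$. With $\mathbf n=\nabla\Psi/|\nabla\Psi|$, we obtain

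$$
\int J_\lambda[p]\,d\xi\to2\pi^2|\nabla\Psi|\big(\Delta\Psi+\operatorname{Hess}\Psi(\mathbf n,\mathbf n)\big)=2\pi^2\operatorname{div}(|\nabla\Psi|\nabla\Psi).
$$

By (3.11), the convergence is dominated by $C/|\nabla\Psi|$. After multiplication by the volume density $(\det M)^{-1/2}$, this Riemannian divergence is the $M$-term of (1.1). Now integrate $\Xi'$ in $t$, use (3.12), and let first $\tau\to\infty$ and then $\lambda\to0$. This proves the formula for $\mathcal P$.

**Step 4: return to $\mathcal M$.** Give all $L^2$ spaces the norm $\|\cdot\|_{(\Psi-t\beta)}$ and drop the subscripts. Call an operator *moderate* if its norm is at most $\tau^C$.

For $L$ a large multiple of $\tau^2$, the operator $R=(P+L)^{-1}$ is moderate from weighted $H^{-1}$ to weighted $H^1$, by coercivity. Also $P^{-1}=R+LR^2+L^2RP^{-1}R$. By (3.9),

$$
\mathcal D^{-1}=\operatorname{diag}(\mathcal M^{-1},1)\,(B_0+B_1P^{-1}B_2)
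$$

with moderate $B_i$. Properties (S1) and (S2) give

$$
S_n(\mathcal D^{-1})\le S_n(\mathcal M^{-1})+S_n(P^{-1})+O(n\log\tau).
$$

For the reverse inequality, let $z=iC\tau$ with $C$ large. The map $f\mapsto w=(\mathcal C-za)^{-1}f$ is moderate, as is seen from the imaginary part of the conjugated quadratic form. We have

$$
f=\tfrac z\omega\mathcal Mw+f',\qquad f'=(1-\tfrac z\omega)\mathcal Cw .
$$

Here $\operatorname{div}f'=0$, and $f\mapsto f'$ is moderate. By (3.9), the operator

$$
(f,g)\mapsto\mathcal D^{-1}(f',g)+(\tfrac z\omega w,0)
$$

is triangular with diagonal blocks $\mathcal M^{-1}$ and $P^{-1}$. Properties (S1) and (S3) give

$$
S_n(\mathcal M^{-1})+S_n(P^{-1})\le S_{2n}(\mathcal D^{-1})+O(n\log\tau).
$$

By Step 2 we conclude that $S_n(\mathcal M^{-1})=S_n(\mathcal D^{-1})-S_n(P^{-1})+o(\tau^3)$. This proves (3.8). ∎

**Proposition 3.8.** *Let $\Psi\in C^\infty(\mathbb T)$. Let $\phi_0\le\phi_1\le\cdots$ be continuous functions with bounded pointwise limit $\phi_\infty$. Suppose that, along one sequence $\tau\to\infty$,*

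$$
\|u\|_{(\phi_{l+1})}\lesssim\|u\|_{(\Psi)}+\|\mathcal Mu\|_{(\phi_l)}\qquad\text{for each }l .
$$

*Then $\int_{\mathbb T}(\Psi-\phi_\infty)_+\,\mathcal Q\Psi\le0$.*

*Proof.* The hypothesis persists when $\Psi$ is lowered. Approximating from below in $C^2$, we may assume that $\Psi$ is Morse. Take $n$ from Lemma 3.7, put $R=\mathcal M^{-1}_\Psi$, and define

$$
F_\tau(\beta',\beta)=\tau^{-3}\big[S_n(e^{\tau\beta'}Re^{-\tau\beta})-S_n(R)\big],\qquad\beta',\beta\in C(\mathbb T).
$$

The three-lines theorem, applied to exterior powers, shows that $F_\tau$ is convex. It is Lipschitz uniformly in $\tau$, because $n=O(\tau^2)$. By the Hahn–Banach theorem there are uniformly bounded signed measures with

$$
F_\tau(\beta',\beta)\ge\int\beta'\,d\nu'_\tau-\int\beta\,d\nu_\tau .
$$

Let $\nu',\nu$ be weak limits along a subsequence. Insert $(t\beta,t\beta)$ with $\beta$ smooth, use (3.8), and let $t\to0$ from both sides. This gives $\nu'-\nu=(4\pi)^{-1}\mathcal Q\Psi\,dx$.

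Set $\beta_l=(\Psi-\phi_l)_+$, so that $\Psi-\beta_l=\min(\Psi,\phi_l)$. The hypothesis implies

$$
\|u\|_{(\Psi-\beta_{l+1})}\lesssim\|u\|_{(\Psi)}+\|\mathcal Mu\|_{(\Psi-\beta_l)}.
$$

Equivalently, $\|e^{\tau\beta_{l+1}}Re^{-\tau\beta_l}f\|\lesssim\|Re^{-\tau\beta_l}f\|+\|f\|$. Since $\beta_l\ge0$, min–max and (S1) give $F_\tau(\beta_{l+1},\beta_l)\le\tau^{-3}n\,o(\tau)=o(1)$. Hence $\int\beta_{l+1}\,d\nu'\le\int\beta_l\,d\nu$. Let $l\to\infty$ and use dominated convergence. ∎

### 3.5. Proof of Theorem 2.2

If $K=\mathbb T$, then $\psi$ is constant and invertibility suffices. Otherwise choose a smooth open set $O\supset K$ as in Lemma 3.3, and extend $\psi$ from a neighbourhood of $\overline O$ continuously to $\mathbb T$.

Suppose the estimate fails. Since $\mathcal M$ is invertible, there are $\eta>0$, $\tau_j\to\infty$ and fields $v_j$ supported in $K$ with

$$
\|v_j\|_{(-\psi)}=e^{\eta\tau_j},\qquad\|\mathcal Mv_j\|_{(-\psi)}\le1. \tag{3.13}
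$$

Choose a continuous $\phi_0\le\psi$, equal to $\psi-\eta$ on $K$ and to $\psi$ outside a compact set $K'\subset O$. Apply Lemma 3.6 repeatedly, with $\phi_{l+1}=\phi_l'$, and pass to a diagonal subsequence. Let $\phi_\infty=\lim\phi_l\le\psi$.

We have $\|v_j\|_{(-\phi_0)}=1$. By induction, the second estimate in (3.7) gives $\|v_j\|_{(-\phi_l)}\lesssim1$ for every $l$. Therefore $\operatorname{ex}[v]\le-\phi_\infty$.

By the first estimate in (3.7), Proposition 3.8 applies to every smooth $\Psi\le\psi$. Fix $\eta'>0$, and take $c,\Psi_i$ from Lemma 3.3 with $\eta'$ in place of $\eta$. Choose a smooth $\Psi\le\psi$ equal to $\Psi_i-2\eta'$ near $K'$. The function $(\Psi-\phi_\infty)_+$ vanishes outside $K'$ and is bounded independently of $i$. Hence

$$
c\int_{K'}(\psi-4\eta'-\phi_\infty)_+\le\int_{K'}(\Psi-\phi_\infty)_+(c-\mathcal Q\Psi)\le C\int_{K'}(c-\mathcal Q\Psi_i)_+\to0 .
$$

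Since $\eta'$ is arbitrary, $\phi_\infty=\psi$ almost everywhere.

Thus $\operatorname{ex}[v]\le-\psi$ almost everywhere, while $\operatorname{ex}[\mathcal Mv]\le-\psi$ everywhere. Lemma 3.2 gives $\operatorname{ex}[v]\le-\psi$ everywhere. By (3.1), this contradicts (3.13). ∎

## 4. The optimal exponent for Maxwell's equations

### 4.1. Two comparison lemmas

**Lemma 4.1.** *Let $O\subsetneq\mathbb T$ be open and suppose that $U=\operatorname{ex}[u]<\infty$ in $O$. Let $Z$ be continuous and superharmonic in $O$, with $\operatorname{ex}[\mathcal Mu]\le Z$ and $\limsup_{x\to\partial O}(U-Z)\le0$. Then $U\le Z$.*

*In particular, if $\mathcal Mu_j=0$ and $U<\infty$, then $\max(U,c)$ is subharmonic for every constant $c$.*

*Proof.* For $\eta>0$, the set $\{U\ge Z+\eta\}$ is compact. Let $\zeta\in C_c^\infty(O)$ equal $1$ near it. Since $[\mathcal M,\zeta]$ has order zero, $\operatorname{ex}[\mathcal M(\zeta u)]\le Z+\eta$. Theorem 2.2 with $\psi=-Z$ gives $\operatorname{ex}[\zeta u]\le Z+\eta$. Hence $U\le Z+\eta$.

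The last assertion follows by taking $Z$ harmonic on relatively compact subdomains. ∎

The next lemma, of Lindelöf type, shows that no condition is needed on $\Gamma$.

**Lemma 4.2.** *Let $W,Z:\Omega\to[0,1]$ be subharmonic and harmonic respectively. If $W\to0$ on $\Sigma'$ and $Z\to1$ on $\Sigma$, then $W\le Z$.*

*Proof.* Near $\Gamma$ use cylindrical coordinates $(y,\rho,\theta)$, with $y\in\Gamma$, in which $\Omega=\{0<\theta<\pi\}$ and $\Sigma'=\{\theta=0\}$. Freeze the coefficients at $y$. On an increasing function $f(\theta)$, the operator takes the form $\rho^{-3}f'(c_1f''+c_2f')$, where $c_1>0$ and $c_2$ are smooth in $(y,\theta)$.

Solving $c_1f''+c_2f'=0$ gives a smooth $f(y,\theta)$ with $f_\theta>0$, $f(y,0)=0$, $f(y,\pi)=1$ and $\mathcal Qf=O(\rho^{-2})$. For small $\eta,\eta'>0$, put

$$
b=f+\eta f(1-f)+\eta'\big(1+\log^2(\rho/\rho_0)\big)^{1/2}.
$$

By homogeneity, $\rho^3\mathcal Qb\le-c\eta+C(\eta'+\rho)$. So if $\eta'\ll\eta$ and $\rho_0$ is small, $b$ is superharmonic in $\{|\log(\rho/\rho_0)|<1/\eta'\}$.

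On the boundary of this set we have $b\ge1$, except on $\Sigma'$, where $b\ge0$. Hence $W\le b$. Evaluating at $\rho=\rho_0$ shows that $\limsup_{\rho\to0}(W-f)\le0$.

The same argument applied to $1-Z$ gives $\limsup_{\rho\to0}(f-Z)\le0$. Thus $\limsup(W-Z)\le0$ on all of $\partial\Omega$, and the comparison principle applies. ∎

### 4.2. Proof of Theorem 2.1

**The upper bound for $\mathfrak m$.** Let $u_j$ be solutions with $\|u_j\|_\Omega\le1$ and $[u_j]_\Sigma\le e^{-\tau_j}$. Then $U=\operatorname{ex}[u]\le0$.

Choose $w_j$ with the same traces as $u_j$ on $\Sigma$ and with $H(\operatorname{curl})$ norm at most $2e^{-\tau_j}$. The extension of $u_j-w_j$ by zero lies in $H(\operatorname{curl})^2$ near $\Sigma$. By Lemma 3.2, its exponent is at most $-1$ on $\Sigma$.

By upper semicontinuity, $W=1+\max(U,-1)$ tends to $0$ on $\Sigma$. It is subharmonic by Lemma 4.1. Lemma 4.2, with $\Sigma$ and $\Sigma'$ interchanged, gives $W\le1-\alpha_\Sigma$. So $U\le-\alpha_\Sigma$, and (3.1) gives the upper bound.

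**The lower bound.** Suppose that $\mathfrak m(e^{-\tau})\le e^{-\alpha\tau}$ along a sequence $\tau\to\infty$, for some $\alpha$ with $\inf_D\alpha_\Sigma<\alpha<1$.

Take a nonzero real solution $z$ in $\Omega$. By unique continuation there is $x\in D$ with $\alpha_\Sigma(x)<\alpha$ and $e:=z(x)\ne0$. Interior estimates show that every solution satisfies

$$
|e\cdot u(x)|\le Ce^{(1-\alpha)\tau}[u]_\Sigma+Ce^{-\alpha\tau}\|u\|_\Omega .
$$

By the Hahn–Banach theorem, $e\cdot u(x)=\ell_1(u)+\ell_2(u)$ for solutions. Here $\ell_1,\ell_2$ are functionals on $H(\operatorname{curl},\Omega)^2$ bounded by the first and second terms respectively. In particular $\ell_1$ defines a distribution supported in $\overline\Sigma$.

The operator $\mathcal M^{-1}$ acts on distributions, since $\mathcal M^{-1}f$ is the first component of $\mathcal D^{-1}(f,\operatorname{div}f)$. Set $v=\mathcal M^{-1}(e\delta_x-\ell_1)$. Away from $\overline\Sigma\cup\{x\}$ this is a solution, and $V=\operatorname{ex}[v]\le1-\alpha$ there.

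For smooth $f$ supported outside $\overline\Omega$, the field $\mathcal M^{-1}f$ is a solution in $\Omega$, so $\langle v,f\rangle=\ell_2(\mathcal M^{-1}f)$. Hence $V\le-\alpha$ outside $\overline\Omega$. By Lemma 3.2 this also holds on $\Sigma'$.

The function $W=\max(V+\alpha,0)$ is thus subharmonic in $\Omega\setminus\{x\}$, takes values in $[0,1]$, and tends to $0$ on $\Sigma'$. The point $x$ is removable, so Lemma 4.2 gives $V\le\alpha_\Sigma-\alpha$ away from $x$. This is negative near $x$. Let $\zeta$ be a cutoff with small support, equal to $1$ near $x$. Then

$$
|e|^2=\langle\mathcal Mv,\zeta z\rangle=\langle v,[\mathcal M,\zeta]z\rangle\to0,
$$

a contradiction. ∎

## 5. Cloaking in typical doubly complementary media

We recall the setting of [20]. Let $\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset(-\pi,\pi)^3$ be smooth domains with connected boundaries, and put $S=\Omega_3\setminus\overline\Omega_2$. Let $\mathcal F:\overline\Omega_2\setminus\Omega_1\to\overline S$ be an orientation-reversing diffeomorphism fixing $\partial\Omega_2$ pointwise. Let $\mathcal H:\overline\Omega_1\to\overline\Omega_3$ be an orientation-preserving diffeomorphism equal to $\mathcal F$ on $\partial\Omega_1$. In the notation of [20], $\mathcal H=\mathcal G\circ\mathcal F$.

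Let $a=\operatorname{diag}(\varepsilon,\mu)$ be smooth on $\mathbb R^3$, equal to the identity outside a ball, and **equal to a typical medium near $\overline\Omega_3$**. With $\mathcal T_*M=(\nabla\mathcal T\,M\,\nabla\mathcal T^{\mathsf T}/\det\nabla\mathcal T)\circ\mathcal T^{-1}$, the device has coefficients

$$
a_\delta=\begin{cases}a&\text{outside }\Omega_2,\\ \mathcal F^{-1}_*a+i\delta I&\text{in }\Omega_2\setminus\Omega_1,\\ \mathcal H^{-1}_*a&\text{in }\Omega_1.\end{cases}
$$

An *object* occupies a smooth domain $D\Subset S$ with $S\setminus\overline D$ connected. Its coefficients $\varepsilon_c,\mu_c\in C^1(\overline D)$ are symmetric with positive real parts. We allow two kinds:

- *Lossless* objects, for which $\varepsilon_c$ and $\mu_c$ are real.
- *Absorbing* objects, for which $\operatorname{Im}\varepsilon_c>0$ on $\overline D$, and either $\mu_c=\mu$ or $\operatorname{Im}\mu_c>0$ on $\overline D$.

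Put $q=\omega(\operatorname{diag}(\varepsilon_c,\mu_c)-a)1_D$. Let $f\in L^2$ have compact support outside $\overline\Omega_3$. Denote by $u_\delta$, $u_{\rm free}$ and $u_{\rm obj}$ the radiating solutions of

$$
(\mathcal C-\omega a_\delta-q)u_\delta=f,\qquad\mathcal Mu_{\rm free}=f,\qquad(\mathcal M-q)u_{\rm obj}=f .
$$

These problems are well posed by the Fredholm alternative and unique continuation; see [19, 20]. The same holds for the problem outside $\Omega_2$ with prescribed tangential electric field.

We call the object *cloaked* if $u_\delta\to u_{\rm free}$ in $L^2_{\rm loc}(\mathbb R^3\setminus\Omega_3)$ for every $f$. We call it *fully visible* if $u_\delta\to u_{\rm obj}$ in the same sense.

**Theorem 5.1.** *Let $\alpha$ be harmonic in $S$, equal to $1$ on $\partial\Omega_2$ and to $0$ on $\partial\Omega_3$.*

*(a) If $\alpha(x_0)>1/2$, there is $r>0$ such that every object in $B_r(x_0)$ is cloaked.*

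*(b) Every object with $\overline D\subset\{\alpha<1/2\}$ is fully visible.*

**Theorem 5.2.** *Let the object be absorbing. Let $h$ be harmonic in $S\setminus\overline D$, equal to $1$ on $\partial\Omega_2$, to $0$ on $\overline D$, and to $-1$ on $\partial\Omega_3$.*

*(a) If $h>0$ in $O\setminus\overline D$ for some neighbourhood $O$ of $\overline D$, the object is cloaked.*

*(b) If $h<0$ in $B\setminus\overline D$ for some ball $B\subset S$ centred on $\partial D$, the object is fully visible.*

In part (a) of both theorems, the error is $O(\delta^c)$ for some $c>0$ independent of $\varepsilon_c,\mu_c$. The function $h$ is $C^1$ up to $\partial D$ from outside [13]. So Theorem 5.2 leaves open only the case in which the minimum of $\partial_\nu h$ over $\partial D$ is exactly zero.

*Proof of Theorems 5.1 and 5.2.* Write $u=u_\delta$ and $\tau=\frac12\log(1/\delta)$. Exponents are taken along an arbitrary sequence $\delta\to0$. Fix a ball $B_R$ containing $\overline\Omega_3$ and the support of $f$, and put

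$$
\Theta=(1+\|u\|_{B_R\setminus\Omega_3})^{1/2},\qquad p=qu .
$$

Poynting's identity gives

$$
\delta\|u\|^2_{\Omega_2\setminus\Omega_1}+\operatorname{Im}\int_Dqu\cdot\bar u\le C\Theta^2. \tag{5.1}
$$

The trace theorem and the exterior boundary value problem then give $\|u\|_{B_R\setminus\Omega_1}\le C\Theta e^\tau$.

**Reflections.** Let $u'$ on $S$ and $u''$ on $\Omega_3$ be the push-forwards of $u$, viewed as a pair of one-forms, by $\mathcal F$ and $\mathcal H$. By change of variables [19, Lemma 7], $\mathcal Mu''=0$ and $\mathcal Mu'=-g$, where

$$
g=-i\omega\delta(\mathcal F_*I)u'1_S,\qquad\|g\|\le C\Theta e^{-\tau}.
$$

The tangential traces of $u'$ agree with those of $u$ on $\partial\Omega_2$ and with those of $u''$ on $\partial\Omega_3$.

Let $\mathcal R$ be the radiating inverse of $\mathcal M$. Consider the field equal to $u''$ in $\Omega_2$, to $u-u'+u''$ in $S$, and to $u$ outside $\Omega_3$. It has no tangential jumps, so it equals $\mathcal R(f+p+g)$. Define

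$$
v=\mathcal R(f+p),\qquad W=u-v\ \text{ outside }\overline\Omega_2,\qquad w=v-u''\ \text{ in }\Omega_3 .
$$

Then $\mathcal MW=0$ and $\mathcal Mw=p$. Moreover $W=\mathcal Rg$ outside $\Omega_3$, $w=-\mathcal Rg$ in $\Omega_2$, and $w=u-u'-\mathcal Rg$ in $S$. Together with Lemma 3.2, this gives

$$
\operatorname{ex}[W/\Theta]\le1,\quad\operatorname{ex}[w/\Theta]\le1\ \text{ in }S,\qquad\operatorname{ex}[W/\Theta]\le-1\ \text{ on }\partial\Omega_3,\qquad\operatorname{ex}[w/\Theta]\le-1\ \text{ on }\partial\Omega_2. \tag{5.2}
$$

Let $\zeta\in C_c^\infty(S)$ equal $1$ near $\overline D$. Then $\zeta w=\mathcal R(p+[\mathcal M,\zeta]w)$, and therefore

$$
\|u-u_{\rm free}\|_{B_R\setminus\Omega_3}\le C\|w\|_{\operatorname{supp}\nabla\zeta}+C\Theta e^{-\tau}. \tag{5.3}
$$

We also have

$$
(\mathcal M-q)(v-u_{\rm obj})=qW,\qquad u=v+\mathcal Rg\ \text{ outside }\Omega_3. \tag{5.4}
$$

**Theorem 5.1(a).** Let $\alpha_r$ be harmonic in $S\setminus\overline{B_r(x_0)}$, equal to $1$ on $\partial\Omega_2$ and to $0$ on the rest of the boundary. Points are removable, so $\alpha_r$ increases to $\alpha$ as $r\to0$, locally uniformly away from $x_0$.

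Choose $\zeta$ equal to $1$ near $x_0$ and supported in $\{\alpha>1/2\}$. For small $r$ we have $\alpha_r>1/2$ on $\operatorname{supp}\nabla\zeta$. By (5.2) and Lemma 4.1, $\operatorname{ex}[w/\Theta]\le1-2\alpha_r$. The right side of (5.3) is therefore at most $C\Theta\delta^c$. This implies $\Theta^2\le C\Theta$, so $\Theta$ is bounded and the object is cloaked.

**Theorem 5.1(b).** By (5.2) and Lemma 4.1, $\operatorname{ex}[W/\Theta]\le2\alpha-1$, which is negative on $\overline D$. Then (5.4) gives $\|u-u_{\rm obj}\|_{B_R\setminus\Omega_3}\le C\Theta\delta^c$. Again $\Theta$ is bounded, and the object is fully visible.

**Absorbing objects.** Now (5.1) gives $\|p\|+\|u_1\|_D\le C\Theta$. Since $u=\mathcal R(f+p+g)$ outside $\Omega_3$, we get $\Theta^2\le C\Theta$. Hence $\Theta$, $\|p\|$ and $\|W_1\|_D$ are bounded.

**Theorem 5.2(a).** Near $\overline D$, the function $h$ is continuous, nonnegative, and harmonic where it is positive. It is therefore subharmonic in $S$. Since $p$ is bounded in $L^2$ and supported in $\overline D$, we have $\operatorname{ex}[\mathcal Mw]\le-h$. By (5.2) and Lemma 4.1, $\operatorname{ex}[w]\le-h$. Take $\zeta$ supported in $O$ and apply (5.3).

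**Theorem 5.2(b).** Interior estimates give $\operatorname{ex}[W]\le0$ in $D$, and Lemma 3.2 extends this to $\overline D$. The function $\Phi=\max(\operatorname{ex}[W],-1)$ is subharmonic in $S$. Comparison in $S\setminus\overline D$ gives $\Phi\le h$.

On the connected open set $D\cup B$ we thus have $\Phi\le0$ and $\Phi\not\equiv0$. By the strong maximum principle, $\Phi<0$ in $D$. So $W\to0$ locally in $D$. Since $qW=p-qv$ is bounded in $L^2$, it tends to zero weakly. By (5.4) and interior compactness, $u\to u_{\rm obj}$ outside $\Omega_3$. ∎

## 6. On the hypotheses

**Exceptional media exist.** Theorem 2.1 fails in exact vacuum. Let $(\rho,\theta,x_3)$ be cylindrical coordinates. Let $T\subset\{\rho<r\}$ be a thin smooth neighbourhood of the segment $\{\rho=0,\ |x_3|\le1\}$. Take $\Omega=B_2\setminus\overline T$, $\Sigma=\partial T$, and a fixed ball $D\Subset B_2\cap\{\rho>1\}$. With $J_j$ the Bessel function, the fields

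$$
E_j=j!\,\omega^{-j}J_j(\omega\rho)e^{ij\theta}(0,0,1)
$$

have size $(\rho/2)^j$. The optimal exponent is therefore at most $\log2/\log(2/r)$, which tends to zero with $r$.

A segment has positive 3-capacity, so $\inf_D\alpha_\Sigma$ stays bounded below as $r\to0$. In a typical medium, Cauchy data on a wire thus control the field with a Hölder exponent that does not degenerate as the wire becomes thin. In vacuum they do not.

**What is not proved.** We do not treat strongly birefringent media, where Lemma 3.1 is the only missing ingredient. We do not decide whether the inequality of Theorem 2.1 holds at the endpoint exponent. The borderline case of Theorem 5.2 and its extension to large lossless bodies are also left open.

## Appendix A. Proof of Lemma 3.1

We adapt the method of [14, 15], which treat scalar equations. Consider nonzero fields $E$ on $B_9$ such that

$$
\nabla\times\mu^{-1}\nabla\times E=k\varepsilon E,\qquad\operatorname{div}(\varepsilon E)=0,\qquad |k|+\|\varepsilon-I\|_{C^3}+\|\mu-I\|_{C^3}\le\kappa. \tag{A.1}
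$$

These conditions are preserved by zooming in. Put $V=(E,\mu^{-1}\nabla\times E)$. Its components satisfy $|\operatorname{div}(M\nabla V_i)|\le C(|V|+|\nabla V|)$ with $M=\varepsilon$ or $\mu$; see [20, Section 4]. Interior $C^1$ norms of $V$ are controlled by $L^2$ norms of $E$.

For every $p>0$, the weight $|x|^{-p}$ makes (2.2) strictly positive for the Euclidean metric. On a fixed annulus this remains true for $C^1$-close metrics. Apply Hörmander's Carleman estimate [9, Chapter VIII] to the components of $V$, with $p$ small and the usual cutoffs. This gives the following three-ball inequality. Given $r_1<r_2<r_3$ and $0<\alpha<\log(r_3/r_2)/\log(r_3/r_1)$, there are $\kappa,C>0$ such that

$$
m(y,r_2r)\le\alpha\,m(y,r_1r)+(1-\alpha)\,m(y,r_3r)+C,\qquad m(y,r):=\log\sup_{B_r(y)}|E|, \tag{A.2}
$$

whenever $r\le1$ and $B_{r_3r}(y)\subset B_9$. We will use finitely many instances of (A.2). They fix the absolute constant $\kappa$, and we take $\kappa_0=\kappa/2$.

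Put $N(x,r)=m(x,8r)-m(x,r)$. For a cube $Q$ with centre $x$ and side $r$, write $N(Q)=N(x,r)$ and $m(Q)=m(x,r)$. Let $J$ be an absolute integer, chosen below.

**Almost monotonicity.** If $|y-x|\le r$ and $\rho=2^{-j}r$ with $3\le j\le J$, then

$$
N(y,\rho)\le12N(x,r)+C,\qquad m(x,r)-m(y,\rho)\le C(N(x,r)+1). \tag{A.3}
$$

Indeed, let $\Delta=m(y,4r)-m(y,\rho)$. Apply (A.2) to the radii $(\rho,8\rho,4r)$ and $(\rho,2r,4r)$. This gives

$$
N(y,\rho)\le\frac{6\Delta}{j+2}+C,\qquad\frac{\Delta}{2(j+2)}-C\le m(y,4r)-m(y,2r)\le N(x,r).
$$

Both parts of (A.3) follow. The factor $12$ does not depend on $J$.

**One good subcube.** There is an absolute $j_0\ge3$ such that every cube $Q$ has a dyadic descendant $Q'$ of generation $j_0$ with $N(Q')\le N(Q)/600+C$.

To prove this, let $\rho=2^{-j_0}r$. By (A.3), $m(x,r)-m(x,r/8)\le12N(Q)+C$. If $j_0$ is large, the pigeonhole principle gives $t\in[r/8,r/4]$ with

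$$
m(x,t+9\rho)-m(x,t)\le N(Q)/600+C.
$$

Take $Q'$ containing a maximum point of $|E|$ on $\overline{B_t(x)}$.

**Decay on average.** Choose $i_0$ with $(1-8^{-j_0})^{i_0}\le1/48$, and set $J=i_0j_0+3$. In each descendant of $Q$ of generation $0,j_0,\dots,(i_0-1)j_0$, mark one good subcube. By (A.3), marked cubes have $N\le N(Q)/50+C$.

Cubes of generation $J$ lying in a marked cube then have $N\le N(Q)/4+C$. The others form a fraction at most $1/48$ and have $N\le12N(Q)+C$. So the average of $N$ over generation $J$ is at most $N(Q)/2+C$.

Let $Q_0$ be the unit cube centred at $0$, and put $N_0=N(Q_0)$. By iteration, the average of $N$ over generation $iJ$ is at most $2^{-i}N_0+C$. By (A.3), the average of $(m(Q_0)-m(Q))_+$ over that generation is at most $C(N_0+i)$.

Fix $\eta>0$, and take $i=\lceil N_0\rceil+i_1$. By Markov's inequality, all but a fraction $\eta$ of the cubes of generation $iJ$ satisfy

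$$
N(Q)\le C_\eta,\qquad m(Q)\ge m(Q_0)-C_\eta(N_0+i_1).
$$

If $i_1$ is large and $c$ is small, depending only on $\eta$, then $|E|\ge ce^{m(Q)}$ outside a fraction $\eta$ of each such cube. Otherwise, rescaling and compactness would give a nonzero solution of (A.1) with constant coefficients and $k=0$ that vanishes on a set of positive measure. This is impossible, since such solutions are analytic.

Thus $\log|E|\ge m(Q_0)-C(N_0+1)$ outside a fraction $2\eta$ of $Q_0$. For $F\subset Q_0$ with $|F|\ge3\eta$, this rearranges to

$$
\sup_{B_1}|E|\le C\|E\|_F^\theta\|E\|_{B_9}^{1-\theta}, \tag{A.4}
$$

with $C,\theta$ depending only on $\eta$.

**Conclusion.** Let $\mathcal Mu=0$ near $x$. Make a linear change of variables after which $\mu(x)$ is scalar. Divide $\varepsilon$ and $\mu$ by suitable constants, and zoom in. By weak birefringence, $E=u_1$ then satisfies (A.1). The change of variables has bounded distortion. Caccioppoli's inequality and (A.4) therefore give

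$$
\|u\|_{B_r(x)}\le Cr^{-1}\|u_1\|_{B_{2r}(x)}\le Cr^{-1}\|u_1\|_F^\theta\|u\|_{B_{\Lambda r}(x)}^{1-\theta}.
$$

For a general field, let $B=B_{\Lambda r}(x)$. The lemma is trivial if $\|\mathcal Mu\|_B\ge\|u\|_B$. Otherwise apply the last estimate to $u-\mathcal M^{-1}(1_B\mathcal Mu)$. ∎

## Appendix B. Proof of Lemma 3.3

For $0<\gamma\le1$, define $\mathcal A_\gamma$ and $\mathcal Q_\gamma$ by replacing $p\cdot Mp$ with $\gamma^2+p\cdot Mp$ in (1.1). Take a smooth $\tilde\psi$ with $|\tilde\psi-\psi|\le\eta$ on $\overline O$, and a constant $C_0>1+\sup_\gamma\|\mathcal Q_\gamma\tilde\psi\|_\infty$. For $c\in(0,1)$, let $b$ be smooth and nondecreasing, equal to $c$ on $(-\infty,0]$ and to $C_0$ on $[\eta,\infty)$.

Convex minimization gives $\Psi\in\tilde\psi+W_0^{1,3}(O)$ with

$$
\mathcal Q_\gamma\Psi=b(\Psi-\tilde\psi).
$$

Its $W^{1,3}$ norm is bounded independently of $c$ and $\gamma$. It is smooth in $O$, since the equation is nondegenerate [12, Chapter 4]. Testing against $(\Psi-\tilde\psi-\eta)_+$ gives $\Psi\le\tilde\psi+\eta\le\psi+2\eta$.

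For the lower bound, let $t\ge\eta$, $z=(\psi-\Psi-t)_+$ and $Z_t=\{z>0\}$. On $Z_t$ we have $\mathcal Q_\gamma\Psi=c$. Test this equation and the inequality $\mathcal Q\psi\ge0$ against $z$. We use

$$
|p-p'|^3\le C(\mathcal A(x,p)-\mathcal A(x,p'))\cdot(p-p'),\qquad|\mathcal A_\gamma-\mathcal A|\le C\gamma|p| .
$$

The result is

$$
\|\nabla z\|_{L^3}^3\le Cc\|z\|_{L^1}+C\gamma|Z_t|^{1/3}\|\nabla z\|_{L^3}.
$$

Sobolev's inequality gives $\|z\|_{L^1}\le C|Z_t|\,\|\nabla z\|_{L^3}$. Hence $y(t)=\|z\|_{L^1}$ satisfies

$$
y\le C(c+\gamma)^{1/2}|Z_t|^{7/6},\qquad y'=-|Z_t| .
$$

Integrating shows that $y(t)=0$ for $t\ge\eta+C(c+\gamma)^{1/2}$. Fix $c$ small. Then $\Psi\ge\psi-2\eta$ for all small $\gamma$.

Finally, differentiate the equation in $x_l$ and test against $\zeta^2\partial_l\Psi$, with $\zeta\in C_c^\infty(O)$. Summing over $l$ gives

$$
\int\zeta^2(\gamma^2+|\nabla\Psi|^2)^{1/2}|D^2\Psi|^2\le C\int_O(1+|\nabla\Psi|^3)\le C .
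$$

Since $|\mathcal Q_\gamma\Psi-\mathcal Q\Psi|\le C\gamma(|D^2\Psi|+|\nabla\Psi|)$, this difference is $O(\gamma^{1/2})$ in $L^2_{\rm loc}$. As $\mathcal Q_\gamma\Psi\ge c$, the lemma follows on letting $\gamma\to0$. ∎

## References

1. G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, *The stability for the Cauchy problem for elliptic equations*, Inverse Problems 25 (2009), 123004.
2. H. Ammari, G. Ciraolo, H. Kang, H. Lee, G. W. Milton, *Spectral theory of a Neumann–Poincaré-type operator and analysis of cloaking due to anomalous localized resonance*, Arch. Ration. Mech. Anal. 208 (2013), 667–692.
3. R. Berman, S. Boucksom, D. Witt Nyström, *Fekete points and convergence towards equilibrium measures on complex manifolds*, Acta Math. 207 (2011), 1–27.
4. G. Bouchitté, B. Schweizer, *Cloaking of small objects by anomalous localized resonance*, Quart. J. Mech. Appl. Math. 63 (2010), 437–463.
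5. O. P. Bruno, S. Lintner, *Superlens-cloaking of small dielectric bodies in the quasistatic regime*, J. Appl. Phys. 102 (2007), 124502.
6. E. Burman, M. Nechita, L. Oksanen, *Optimal approximation of unique continuation*, arXiv:2311.07440.
7. M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.
8. J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.
9. L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.
10. R. V. Kohn, J. Lu, B. Schweizer, M. I. Weinstein, *A variational perspective on cloaking by anomalous localized resonance*, Comm. Math. Phys. 328 (2014), 1–27.
11. J. Korevaar, J. L. H. Meyers, *Logarithmic convexity for supremum norms of harmonic functions*, Bull. London Math. Soc. 26 (1994), 353–362.
12. O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
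13. G. M. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988), 1203–1219.
14. A. Logunov, E. Malinnikova, *Quantitative propagation of smallness for solutions of elliptic equations*, Proc. ICM 2018; arXiv:1711.10076.
15. A. Logunov, E. Malinnikova, *Nodal sets of Laplace eigenfunctions: estimates of the Hausdorff measure in dimensions two and three*, in *50 Years with Hardy Spaces*, Birkhäuser, 2018.
16. R. C. McPhedran, G. W. Milton, *A review of anomalous resonance, its associated cloaking, and superlensing*, arXiv:1910.13808.
17. G. W. Milton, N.-A. P. Nicorovici, *On the cloaking effects associated with anomalous localized resonance*, Proc. R. Soc. A 462 (2006), 3027–3059.
18. H.-M. Nguyen, *Cloaking an arbitrary object via anomalous localized resonance: the cloak is independent of the object*, SIAM J. Math. Anal. 49 (2017), 3208–3232.
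19. H.-M. Nguyen, *Superlensing using complementary media and reflecting complementary media for electromagnetic waves*, Adv. Nonlinear Anal. 7 (2018), 449–467.
20. H.-M. Nguyen, *Cloaking property of a plasmonic structure in doubly complementary media and three-sphere inequalities with partial data*, arXiv:1912.09098.
21. J. Sjöstrand, *Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations*, arXiv:0802.3584.
22. H.-Y. Wang, F. Song, Z. Wang, *Amoeba formulation of non-Bloch band theory in arbitrary dimensions*, Phys. Rev. X 14 (2024), 021011.
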